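# A (39/28 + ε)-approximation for bipartite and ordinary traveling tournaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic $(39/28+\varepsilon)$-approximation algorithm for the bipartite traveling tournament problem, where $39/28<1.393$. This improves the ratio $3/2+\varepsilon$ of Zhao and Xiao. We obtain the same ratio for the ordinary traveling tournament problem, improving $1.598+\varepsilon$. For unit-demand vehicle routing with capacity three we obtain $15/11+\varepsilon$, improving $3/2$.

## 1. Introduction

All distances $w$ are nonnegative and symmetric, satisfy the triangle inequality, and have $w(v,v)=0$.

In the **bipartite traveling tournament problem** (BTTP) there are two leagues of $n$ teams. Each team plays each team of the other league once at home and once away, with one game per day for $2n$ days. No pair may meet on consecutive days, and no team may play more than three consecutive home games or away games. Teams start and finish at home and travel directly between venues. The objective is to minimize total travel.

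The problem **TTP-3** has the same rules for a double round robin among $n$ teams, where $n$ is even, over $2(n-1)$ days. In **3-CVRP** we must cover a set of customers by tours from one depot, with at most three customers per tour, at minimum total length.

| Problem | Best previous ratio | This paper |
|---|---|---|
| BTTP | $3/2+\varepsilon$ (Zhao and Xiao [1]) | $39/28+\varepsilon$ |
| TTP-3 | $139/87+\varepsilon$ (Zhao, Xiao and Xu [2]) | $39/28+\varepsilon$ |
| 3-CVRP | $3/2$ (Zhao and Xiao [3]) | $15/11+\varepsilon$ |

The two previous tournament ratios are also those recorded in the September 2026 survey [4].

**Theorem 1.** For every fixed $\varepsilon>0$, there are deterministic polynomial-time algorithms with approximation ratio $39/28+\varepsilon$ for BTTP and TTP-3, and $15/11+\varepsilon$ for 3-CVRP.

The tournament results hold for every $n$ for which a schedule exists. The running time is $n^{O(1/\varepsilon)}$, compared with $O(n^3)$ in [1].

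**New ideas.** The algorithm of [1] starts from an optimal cycle cover, and its worst case comes from 4-cycles. We show that local search can avoid 4-cycles at arbitrarily small loss, provided it is compared with a packing of triangles. We balance the resulting solution against a second one obtained by bipartite matching. A merging argument handles the fact that different teams have different optimal trips. Finally, we give cyclic schedules that realize any mixture of two-game and three-game trips.

**Ideas from earlier work.** We use the savings formulation of Clarke and Wright [5], tour partitioning [6], and the standard independent lower bound, as in [1, 2]. Local search along alternating trails was used for triangle-free 2-matchings in [7, 8, 9], and the averaging in Lemma 4 also appears in [9]. The degree-constrained digraph in Lemma 7 is the star-packing relaxation of Babenko and Gusakov [10]. Our schedules are variants of the circle method; compare [11]. The only external result needed is that maximum-weight bipartite matching is solvable in polynomial time.

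## 2. One set of trips for many depots

Let $X$ be a nonempty set of depots and $Y$ a set of $m$ customers. The two sets may overlap. A **packing** is a partition of $Y$ into paths with one, two or three vertices, called *singles*, *pairs* and *triples*. Functions on vertices or edges are extended to sets by summation.

For $p:Y\to\mathbb R$, define the *saving* of an edge and the *cost* of a packing by
$$s_p(uv)=p(u)+p(v)-w(u,v),\qquad c_p(P)=2p(Y)-s_p(P).$$
Put $d_x(y)=w(x,y)$. Then $c_{d_x}(P)$ is the total length of the tours from $x$ along the paths of $P$. Define
$$d=\frac1{|X|}\sum_{x\in X}d_x,\qquad \mathrm{opt}_x=\min_Pc_{d_x}(P),\qquad L=\frac1{|X|}\sum_{x\in X}\mathrm{opt}_x .$$
Thus $c_d(P)$ is the average cost when every depot uses $P$, whereas $L$ lets each depot choose its own packing.

For $p=d_x$ or $p=d$, the triangle inequality gives
$$0\le s_p(uv)\le 2\min\{p(u),p(v)\}.$$
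A tour from $x$ through $y$ has length at least $2d_x(y)$, so
$$2d_x(Y)\le3\,\mathrm{opt}_x,\qquad 2d(Y)\le3L. \tag{1}$$

**Theorem 2.** For every fixed integer $k\ge2$, one can find in polynomial time a packing $P$ with
$$c_d(P)\le\Big(\frac{39}{28}+\frac6k+\frac{30}m\Big)L.$$
If $|X|=1$, one can achieve $c_d(P)\le(15/11+6/k)L$.

The second statement is the 3-CVRP part of Theorem 1. Sections 3 and 4 prove Theorem 2, and Section 5 constructs the schedules.

## 3. Avoiding 4-cycles

A *2-matching* is a simple graph of maximum degree at most two. A *square* is a 4-cycle.

Let $C$ and $T$ be simple 2-regular graphs on the same vertex set. Call the edges of $C\setminus T$ *red*, those of $T\setminus C$ *blue*, and those of $C\cap T$ *common*. A *pairing* specifies, at each vertex, a bijection between its red and blue edges. A square of $C\cup T$ is *blocked* if, at some vertex, its two edges are paired with each other.

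**Lemma 3.** If $C$ has no square and every component of $T$ is a triangle, then some pairing blocks every square of $C\cup T$.

*Proof.* Call a triangle of $T$ *pure* if all its edges are blue.

**Step 1: triangles that are not pure.** At a vertex with exactly one common edge, the pairing is forced. Let $Z$ be a square that is not blocked by these forced pairings and contains a blue edge of a non-pure triangle. If an end of this blue edge lies on a common edge, then $Z$ must continue along that common edge.

The triangle therefore cannot have two common edges, since $Z$ would close after three steps. Let $uv$ be its common edge and $z$ its third vertex. Let $\bar u,\bar v$ be the red neighbors of $u,v$. Then $Z$ is $(z,u,v,\bar v)$ or $(z,v,u,\bar u)$, and its last edge, returning to $z$, is red.

If the first square exists, pair $zu$ with $z\bar v$ at $z$. If the second exists, pair $zv$ with $z\bar u$. These requirements are compatible: if both squares exist then $\bar u\ne\bar v$, since otherwise that vertex would have three red edges.

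Complete the pairings on non-pure triangles arbitrarily and never change them. It remains to block the squares all of whose blue edges lie in pure triangles.

**Step 2: non-alternating squares.** Orient each cycle of $C$, and write $u+i$ for the $i$-th successor of $u$. The *forward* edge at $u$ goes to $u+1$, and the *backward* edge goes to $u-1$. The *mates* of $u$ are the other two vertices of its triangle.

Every square has a blue edge. It cannot have three, since they would connect four vertices in $T$. So each remaining square has one of these forms:

1. $(u,u+1,u+2,u+3)$, where $u+3$ is a mate of $u$;
2. $(u,u+1,u+2,z)$, where $u+2$ and $z$ are the mates of $u$;
3. an *alternating* square, whose edges are alternately red and blue.

Mark a vertex $u$ of a pure triangle if $u+2$ or $u+3$ is one of its mates. They cannot both be mates, since the edge between them would be common. At a marked vertex $u$, use the following rule.

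- If $u+3$ is a mate, pair the blue edge to $u+3$ with the forward edge.
- If $u+2$ is a mate, pair the blue edge to $u+2$ with the backward edge.

This blocks every square of form 1 or 2 at its vertex $u$. Choose the remaining pairings arbitrarily.

**Step 3: alternating squares.** A vertex of a pure triangle has two possible pairings. To *flip* it is to switch between them.

Let $Z$ be an unblocked alternating square. Flipping a vertex $u$ of $Z$ blocks $Z$. We claim that it unblocks no alternating square. A newly unblocked alternating square $Z'$ would share exactly one of its edges at $u$ with $Z$. Follow both squares from $u$ along this edge. At each of the next three vertices, both must take the unique edge of the other color that is not paired with the arriving edge. Hence $Z'=Z$, a contradiction.

We now eliminate the unblocked alternating squares by successive flips. By the claim, a square $Z$ that is still unblocked has never had a vertex flipped. If $Z$ has an unmarked vertex, flip that vertex.

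Otherwise all four vertices of $Z$ are marked and still obey the rule. Write $Z=(u,u',v',v)$, where $u'=u+1$ and the edges $uv,u'v'$ are blue. These edges lie in distinct triangles $\{u,v,z\}$ and $\{u',v',z'\}$. Since $Z$ is blocked at neither $u$ nor $u'$, the rule gives
$$(v=u+2\ \text{ or }\ z=u+3)\qquad\text{and}\qquad(v'=u+4\ \text{ or }\ z'=u+3).$$
If $v=u+2$, its red neighbor $v'\ne u'$ is $u+3$, contradicting both alternatives on the right. Hence $z=u+3$. It follows that $v'=u+4$, and then that $v=u+5$.

In particular $v=v'+1$. The same argument applied to the red edge $v'v$ gives $u=v'+4=u+8$. As $C$ has no square, this cycle of $C$ has length eight.

In this case flip $v$. Its mates are $v+3=u$ and $v+6=z$. The only square assigned to $v$ in Step 2 is $(v,v+1,v+2,u)$. That square is also blocked at $u$, where $uv$ is paired with the backward edge.

The vertex $u$ is never flipped. Indeed, the only marked vertices we flip have mates at offsets $3,6$ on an 8-cycle, whereas $u$ has mates at offsets $3,5$. Thus all squares from Steps 1 and 2 remain blocked, and the process ends with every square blocked. ∎

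**Lemma 4.** Fix $k\ge2$. Given edge weights $\sigma$ on the complete graph on $Y$, one can find in polynomial time a square-free 2-matching $C$ such that
$$\sigma(C)\ge(1-2/k)\,\sigma(T)$$
for every graph $T$ on $Y$ whose components are triangles, edges or isolated vertices.

*Proof.* We may assume $\sigma\ge0$: replace negative weights by zero, and delete those edges from the output. We may also assume that the largest weight $M$ is positive and that $T$ has maximum weight. Then $\sigma(T)\ge M$.

Round the weights down to multiples of $M/(km)$, obtaining $\sigma'$. Since $T$ has at most $m$ edges, $\sigma'(T)\ge(1-1/k)\sigma(T)$.

Start with $C$ empty. While possible, move to a square-free 2-matching of larger $\sigma'$-weight by adding at most $k$ edges and deleting at most $k+1$. There are at most $km^2$ improvements, each found in time $m^{O(k)}$.

For the analysis, make the final $C$ and $T$ both 2-regular as follows. Use new vertices to complete the small components of $T$ to triangles, and add sufficiently many entirely new triangles. Link the path components of $C$, including isolated vertices, and all new vertices into one cycle of length at least five. Use only added edges with a new endpoint, and give all such edges weight zero.

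Take a pairing from Lemma 3. Add any set of blue edges to $C$, and delete every red edge paired with one of them. The result has maximum degree at most two. It contains no two paired edges, so it is square-free. Restricting it to $Y$ preserves these properties and its weight.

The pairing partitions the red and blue edges into closed alternating trails. If a trail has at most $k$ blue edges, local optimality shows that its blue weight is at most its red weight. In a longer trail, any $k$ consecutive blue edges weigh at most as much as the $k+1$ red edges paired with them. Summing over all such windows, and then over all trails, gives
$$k\,\sigma'(T\setminus C)\le(k+1)\,\sigma'(C\setminus T).$$
Therefore $\sigma(C)\ge\frac{k}{k+1}\sigma'(T)\ge(1-2/k)\sigma(T)$. ∎

## 4. Proof of Theorem 2

We construct a packing $P_x$ for each $x\in X$ and return the one with the smallest cost $c_d$. Each random choice below concerns one component or group and has polynomially many outcomes, so the algorithm simply takes the best outcome.

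### 4.1 Notation for a fixed depot

Fix $x$. Write $q=d_x$ and $s=s_d$. Define the functions
$$p=\min\{d,q\},\qquad a=d-p,\qquad b=q-p,$$
and put $A=a(Y)$, $B=b(Y)$ and $\alpha=\max_y a(y)$. Then $A-B=d(Y)-q(Y)$, and
$$s(uv)=s_p(uv)+a(u)+a(v),\qquad s_p(uv)=s_q(uv)-b(u)-b(v). \tag{2}$$
Call $y$ *positive* if $a(y)>0$. At positive vertices $p=q$, so
$$s_p(uv)\ge0\quad\text{and}\quad s(uv)\ge a(u)+a(v)\qquad\text{if $u,v$ are positive}. \tag{3}$$
For all $y,y'\in Y$ we have $d(y)\le d(y')+q(y')+q(y)$. Averaging over $y'$ gives
$$\alpha\le\big(d(Y)+q(Y)\big)/m. \tag{4}$$

For the analysis, let $O$ be an optimal packing for $x$. Choose a *center* in each path of $O$, taking the middle vertex in a triple. The other vertices are *leaves*. Let $T$ be obtained from $O$ by completing each triple to a triangle. Define
$$\delta(u,v)=w(u,v)+q(u)-q(v)=2q(u)-s_q(uv)\ge0$$
and
$$R=2q(Y),\qquad S=s_q(O),\qquad W=s_q(T),\qquad f=\sum_{\text{leaves }u}\delta(u,\text{center of }u).$$
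Then $\mathrm{opt}_x=R-S$ and $W\le R$. We also have
$$W\ge3S-R+f. \tag{5}$$
To check (5), restrict all four quantities to one path with center $v$. There $R-f=2q(v)+S$, so the claim is $W\ge2S-2q(v)$. This is trivial for a single, and for a pair it says $s_q(uv)\le2q(v)$. For a triple $uvu'$ it is the inequality $w(u,u')\le w(u,v)+w(v,u')$.

### 4.2 Merging short paths

By (3), short paths with positive vertices can be merged profitably. We account for this in advance by giving each path a *value*:
$$
\begin{aligned}
\mathrm{val}(u)&=\tfrac43a(u),\\
\mathrm{val}(uv)&=\max\big\{s(uv),\ \tfrac23\big(s(uv)+a(u)+a(v)\big)\big\},\\
\mathrm{val}(uvz)&=s(uv)+s(vz).
\end{aligned}
$$
The value of a packing is the sum of the values of its paths.

**Lemma 5.** From any packing $P$ one can compute a packing $P'$ with $s(P')\ge\mathrm{val}(P)-8\alpha$.

*Proof.* Group the positive singles in threes. Turn each group into a triple whose middle vertex has the largest $a$. By (3), its saving is at least the value of the group.

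Next consider the pairs whose value exceeds their saving. Each has one or two positive vertices. Divide them into two classes accordingly, and group each class in threes.

In each group, delete the edge of a uniformly random pair. Attach each of its positive vertices to a positive vertex of another pair in the group, choosing uniformly and using distinct receiving pairs. Each old edge survives with probability $2/3$. In both classes, each positive vertex lies on a new edge with probability $\frac13+\frac23\cdot\frac12=\frac23$. By (3), the expected saving is at least the value of the group.

At most two positive singles and four of these pairs remain ungrouped. Each loses at most $4\alpha/3$. Every other path has saving equal to its value. ∎

### 4.3 The first packing

**Lemma 6.** One can compute a packing $P_1$ with
$$\mathrm{val}(P_1)\ge\tfrac{11}{20}W+\tfrac{13}{10}A-\tfrac{11}{10}B-2R/k-2\alpha.$$
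If $|X|=1$, then $s(P_1)\ge\frac47W-2R/k$.

*Proof.* Apply Lemma 4 with weights $s_p$. Since $W-2B\le s_p(T)\le R$, we obtain a square-free 2-matching $C$ with
$$s_p(C)\ge W-2B-2R/k.$$
While two different path components both have a positive endpoint, join those endpoints. This creates no cycle and, by (3), does not decrease $s_p(C)$. Afterwards at most one path has a positive endpoint, so (2) gives
$$s(C)\ge W+2A-2B-2R/k-2\alpha. \tag{6}$$

Consider a component $K$ of $C$, and define the affine function
$$g(t)=\tfrac23(1-t)\,s(K)+\tfrac43t\,a(K).$$
We have the following ways to partition $K$.

- Making every vertex a single gives value $g(1)$.
- If $K$ is a path, or a cycle of length divisible by three, delete every third edge with a random offset. The expected value is at least $g(0)$.
- If $K$ is a cycle of any other length $\ell$, cut it into consecutive triples and one single or pair, with a uniformly random rotation. The expected value is at least $g(1/\ell)$. For the pair, use the second term in its value.

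Take the best partition. Unless $K$ is a 5-cycle, its value is at least both $g(1)$ and $g(t)$ for some $t\le1/7$. Since $1/7<3/20$, its value is at least
$$g(3/20)=\tfrac{17}{30}s(K)+\tfrac15a(K).$$
For a 5-cycle the rotations keep three of the five edges, so the best value is also at least $\frac35s(K)$. It is therefore at least
$$\tfrac14\cdot\tfrac35s(K)+\tfrac34\,g(1/5)=\tfrac{11}{20}s(K)+\tfrac15a(K).$$
Summing over components gives $\mathrm{val}(P_1)\ge\frac{11}{20}s(C)+\frac15A$. The first claim follows from (6).

If $|X|=1$, then $a=b=0$ and value equals saving. Each component retains at least $\min\{g(1/7),\frac35s(K)\}=\frac47s(K)$. ∎

### 4.4 The second packing

**Lemma 7.** One can compute a packing $P_2$ with
$$\mathrm{val}(P_2)\ge\tfrac34(S-f)+A-\tfrac32B.$$

*Proof.* Define nonnegative penalties and symmetric edge weights by
$$\psi(u,v)=\delta(u,v)+b(u),\qquad \sigma(uv)=s_p(uv)-\min\{\psi(u,v),\psi(v,u)\}.$$
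Compute a loopless digraph $F$ on $Y$ of maximum $\sigma$-weight, subject to out-degree at most one and in-degree at most two. Opposite arcs are allowed and are counted separately. This is a bipartite matching problem with one tail copy and two head copies of each vertex.

We first compare $F$ with $O$. Discard the edges of $O$ with negative $\sigma$-weight, and direct the others toward their centers. In each remaining nontrivial path, add the reverse of a heaviest arc. This gives a feasible digraph, so $\sigma(F)\ge\frac32\sigma(O)$. For a leaf $u$ with center $v$,
$$\sigma(uv)\ge s_q(uv)-\delta(u,v)-2b(u)-b(v).$$
Each center has at most two leaves, and hence
$$\sigma(F)\ge\tfrac32(S-f-2B). \tag{7}$$

We claim that every weak component $K$ of $F$ yields two packings of its vertices whose $s_p$-weights sum to at least $\sigma(K)$. We obtain them by coloring arcs with two colors so that:

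$(*)$ Every arc is the only arc of its color incident with its tail, and at most two arcs of each color enter any vertex.

Under $(*)$, each color class consists of disjoint stars with at most two edges. Together with the uncovered vertices as singles, it is a packing.

The component $K$ is an in-tree, or a directed cycle with in-trees attached. If it has no odd cycle, properly 2-color its vertices and give each arc the color of its head. This satisfies $(*)$, and the total weight is $s_p(K)\ge\sigma(K)$.

Suppose instead that $K$ has an odd cycle. Give each edge of the cycle an auxiliary direction in which its penalty $\psi$ is smallest. These directions cannot alternate around an odd cycle. So there are consecutive vertices $v,u,t$ with auxiliary directions from $v$ to $u$ and from $u$ to $t$. Put $\lambda=\psi(v,u)+\psi(u,t)\ge0$. Then
$$s_p(K)-\lambda\ge\sigma(K),\qquad w(u,v)+p(v)-p(u)=\delta(v,u)-b(v)+b(u)\le\lambda. \tag{8}$$

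Reverse the directed cycle if necessary, so that it contains $u\to v$. This changes neither degrees nor weights. At most one non-cycle arc enters $v$. If there is one, redirect it to $u$. By the triangle inequality and (8), this loses at most $\lambda$ in $s_p$-weight. Now replace $u\to v$ by $v\to u$, and color the arcs as follows.

- The rest of the cycle is a directed path from $v$ to $u$ of even length. Color its arcs $1,0,\dots,1,0$.
- Give the new arc $v\to u$ color $0$.
- Give the at most two non-cycle arcs entering $u$ color $1$.
- Working away from the cycle, give every other arc the color opposite to that of the arc leaving its head.

The vertex $v$ has no entering arc and one leaving arc of each color. The vertex $u$ has no leaving arc and at most two entering arcs of each color. At every other vertex, the entering arcs have the color opposite to the leaving arc. Thus $(*)$ holds, and (8) proves the claim.

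Take the better packing in each component. By (7), the resulting packing satisfies
$$s_p(P_2)\ge\tfrac34(S-f-2B).$$
Finally, $\mathrm{val}(P_2)\ge s_p(P_2)+A$ by (2), because each vertex $y$ either lies on an edge or is a single of value at least $a(y)$. ∎

### 4.5 Combining the packings

Apply Lemma 5 to whichever of $P_1,P_2$ has larger value, and call the result $P_x$. Weighting Lemmas 6 and 7 by $5/7$ and $2/7$ gives
$$s(P_x)\ge\frac{11W+6(S-f)}{28}+\frac{17}{14}(A-B)-\frac{2R}k-10\alpha.$$
By (5),
$$11W+6(S-f)\ge39S-11R+5f\ge28R-39\,\mathrm{opt}_x.$$
Using $c_d(P_x)=2d(Y)-s(P_x)$ and (1), we obtain
$$c_d(P_x)\le\Big(\frac{39}{28}+\frac6k\Big)\mathrm{opt}_x+\frac{11}{14}\big(d(Y)-d_x(Y)\big)+10\alpha.$$
Now average over $x$. The middle term averages to zero. By (4) and (1), the average of $\alpha$ is at most $3L/m$. This proves the first statement of Theorem 2.

If $|X|=1$, use the second bound of Lemma 6 and the weights $7/11$ and $4/11$. By (5), the better packing saves at least
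$$\frac{4W+3(S-f)}{11}-\frac{2R}k\ \ge\ \frac{15S-4R}{11}-\frac{2R}k\ =\ R-\frac{15}{11}\mathrm{opt}_x-\frac{2R}k.$$
Together with (1), this proves the second statement. ∎

## 5. From packings to schedules

We may assume that $n$ exceeds a constant depending on $\varepsilon$, since smaller instances can be solved by enumeration. All constants in the $O(\cdot)$ terms below are absolute.

**Lemma 8.** If $m\ge19$, any packing can be changed into one that has no singles and whose number of paths has a prescribed parity. The cost $c_d$ increases by $O(L/m)$.

*Proof.* Join singles in pairs until at most one remains. This does not increase the cost, because $s_d\ge0$. There are now at least $(m-1)/3$ nontrivial paths, with total saving at most $2d(Y)\le3L$. Dissolve the six with the smallest savings, losing $O(L/m)$.

Including the possible single, we have $t\ge12$ free vertices. They can be divided into exactly $j$ pairs and triples for any integer $j\in[t/3,t/2]$. This interval contains integers of both parities. ∎

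Given such a packing, list its vertices as $y_0,\dots,y_{m-1}$, path by path and in path order. Extend the list periodically to all integer indices. The paths divide $\mathbb Z$ into intervals of length two or three, called *blocks*. Number the blocks consecutively, and let $\beta(j)$ be the number of the block containing $j$.

### 5.1 BTTP

Let $X,Y$ be the two leagues. Apply Theorem 2 and Lemma 8 to obtain a packing $P$ of $Y$ with an odd number of paths. Do the same with the leagues interchanged, obtaining a periodic list $(x_i)$ with block numbers $\gamma(i)$. Define an infinite schedule:

> On day $i+j$, team $x_i$ plays $y_j$. The host is $x_i$ exactly when $\gamma(i)+\beta(j)$ is even.

Adding $n$ to either index changes this parity. So the rule is unchanged under $(i,j)\mapsto(i+n,j-n)$ and is well defined. Day $t+n$ repeats day $t$ with the venues reversed.

Each team meets its opponents in list order and plays their blocks alternately at home and away. Hence any $2n$ consecutive days form a feasible schedule.

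Team $x\in X$ visits each path of $P$ in one trip, except that the ends of the season may split one trip. Splitting at an edge $e$ adds $s_{d_x}(e)$ to its travel. Choose the first day uniformly from the $2n$ possibilities. Each edge of $P$ is split for $x$ with probability $1/(2n)$, so the expected addition is at most $d_x(Y)/n$. The expected travel of league $X$ is therefore at most
$$n\,c_d(P)+d(Y)\le\Big(\frac{39}{28}+\frac6k+O(1/n)\Big)nL.$$

In any feasible schedule the trips of $x$ form a packing of $Y$, so league $X$ travels at least $nL$. The same argument applies to league $Y$. Taking the best first day and $k=\max\{2,\lceil12/\varepsilon\rceil\}$ proves Theorem 1 for BTTP.

### 5.2 TTP-3

Let $V$ be the set of teams, and put $d(v)=\frac1n\sum_{u\in V}w(u,v)$. Choose a team $o$ minimizing $d$. Set $X=V$ and $Y=V\setminus\{o\}$, so that $m=n-1$ is odd.

In any feasible schedule, the trips of $o$ form a packing of $Y$. So do the trips of any other team $x$, after shortcutting $o$ and adding $x$ as a single of cost zero. Thus $nL$ is a lower bound on the optimum.

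Apply Theorem 2 and Lemma 8 to obtain a packing $P$ with an even number of paths. Define the games on day $i+j$ as follows.

- If $i\not\equiv j\pmod m$, then $y_i$ plays $y_j$. It hosts exactly when
$$h(i,j)=\beta(i)+\beta(j)+\lfloor(j-i)/m\rfloor$$
is odd.
- If $j=i+rm$, then $y_i$ plays $o$. It hosts exactly when $e(i)+r$ is odd, where $e(i)=0$ if $i$ is last in its block and $e(i)=1$ otherwise.

In the first case $h(i,j)+h(j,i)$ is odd, so the opponents agree on the venue. In both cases, adding $m$ to either index reverses the venue. Since $m$ is odd, exactly one team plays $o$ each day. The schedule is therefore well defined, and any $2m$ consecutive days form a double round robin in which rematches are $m$ days apart.

**Consecutive games.** Fix $i$ and let $j$ increase. The venue of $y_i$ is constant on each block not containing $y_i$, and it changes between two consecutive such blocks.

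Around $j=i$, the preceding block is played away and the following block at home. The home/away pattern on the team's own block, including its game against $o$, is HA, HAA or HHA. Around $j=i+m$ all these venues are reversed. So $y_i$ has no run longer than three, and it visits every other path of $P$ in one trip.

Team $o$ is at home on day $2i$ exactly when $i$ is last in its block. Blocks have length at least two, so $o$ is never at home on two consecutive even days. Since $m$ is odd, it is likewise never away on two consecutive odd days. It therefore has no run of length four.

**Cost.** A team $v\ne o$ travels at most $c_{d_v}(P)$ along the paths not containing it, before any trip is split. It has at most three other away games, against $o$ and the members of its own path. Each such game, against $u$, contributes at most $2w(u,v)\le2(d(u)+d(v))$. Team $o$ travels at most $2n\,d(o)$.

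Because $n\,d(o)\le d(V)\le2d(Y)\le3L$, these additional distances total $O(L)$. As in Section 5.1, a suitable first day makes the cost of split trips $O(L)$. The total travel is at most
$$n\,c_d(P)+O(L)\le\Big(\frac{39}{28}+\frac6k+O(1/n)\Big)nL.$$
With the same choice of $k$, this completes the proof of Theorem 1. ∎
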